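# Permanents near the all-ones matrix by one linear contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barvinok proved that the permanent of an $n\times n$ complex matrix with all entries within $0.19$ of $1$ can be approximated deterministically, to relative error $\varepsilon$, in time $n^{O(\ln n-\ln\varepsilon)}$. The known proofs first exclude zeros by an induction on angles and then expand the logarithm of the permanent in a Taylor series. We replace both stages by one mean-square estimate. The array of subpermanents is fixed by an explicit linear map that contracts by a factor $0.9$ away from its top entry. This shows that the permanent is nonzero, and iterating the map is the algorithm. The proof works at radius $1/5$. It extends to hafnians, and to $\nu$-dimensional permanents at radius $1/(5\sqrt{\nu-1})$.

## 1. Introduction

The permanent of an $n\times n$ matrix $A=(a_{ij})$ is $\operatorname{per}A=\sum_{\sigma\in S_n}\prod_i a_{i\sigma(i)}$. We give a self-contained proof of the following theorem.

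**Theorem 1.** *Let $A$ be an $n\times n$ complex matrix with $|a_{ij}-1|\le 1/5$ for all $i,j$.*

*(a) $|\operatorname{per}A|\ge n!/2^n$. In particular, $\operatorname{per}A\ne0$.*

*(b) Given $A$ and $0<\varepsilon<1$, a deterministic algorithm computes, in time $n^{O(\ln n-\ln\varepsilon)}$, a number $\alpha$ such that $\operatorname{per}A=\alpha(1+\rho)$ with $|\rho|<\varepsilon$.*

Time counts arithmetic operations and comparisons. For rational input, the bit complexity is larger by a factor polynomial in the input length.

### Previous results

Barvinok [1] proved nonvanishing at radius $0.195$ and part (b) at radius $0.19$. Theorem 1 contains both statements.

The simplest earlier proof I know is Barvinok's later one [2] (see also [3]), which uses a geometric lemma of Bukh. It also has the best constants I know: nonvanishing at radius $1/2$, and the algorithm at every fixed smaller radius. It has four steps.

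1. A lemma in plane geometry bounds the length and direction of weighted sums of vectors whose pairwise angles are small.
2. An induction on $n$, over all matrices in the polydisc, shows that the permanent is nonzero and that changing one row or column rotates it by at most $\pi/2$.
3. The polynomial $g(z)=\operatorname{per}\big(1+z(a_{ij}-1)\big)$ is factored over $\mathbb C$ to bound the Taylor remainder of a branch of $\ln g$.
4. The low-order derivatives of $g$ are computed by enumeration and converted into those of $\ln g$ through a triangular system.

Etingof [4] refined the angle method to obtain other zero-free regions. Yi [5] recently gave a deterministic fully polynomial scheme for real entries in a fixed positive interval, by a much longer argument.

### What is new

The contribution is the proof. A single estimate, Lemma 2, replaces the four steps above and yields both parts of Theorem 1. It uses only the triangle inequality, the inequality $|\mathbb EX|^2\le\mathbb E|X|^2$, and the expansion of a square. There is no angle geometry, no strengthened induction hypothesis, and no complex logarithm or Taylor series. Only submatrices of $A$ appear, so the algorithm works on the same closed polydisc on which we prove nonvanishing.

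The proof improves on the radii $0.19$ and $0.195$ of [1], but it does not reach the radius $1/2$ of [2]. For $\nu$-dimensional permanents it gives a radius of order $1/\sqrt\nu$, where [1] and [2] give order $1/\nu$ (Section 4).

Three ideas are borrowed.

- The observation that two cofactors of one row differ in a single column is also the starting point of [1].
- Proving nonvanishing through a contracting system of linear equations is the Kirkwood–Salsburg method of statistical mechanics [6, 7].
- Recovering a count as a product of ratios is standard self-reducibility [8].

To my knowledge, the linear system below and its mean-square estimate are new. No cited result is used in the proofs.

## 2. The contraction

Write $\operatorname{avg}$ for the uniform average over a finite set, and $I-i$ for $I\setminus\{i\}$. A *pair of size $s$* is a pair $(I,J)$ of $s$-element subsets of $[n]=\{1,\dots,n\}$, where $0\le s\le n$. An *array* $x$ assigns a complex number to every pair, and its *top entry* is $x([n],[n])$. Put

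$$
R_s(x)=\Big(\operatorname*{avg}_{|I|=|J|=s}|x(I,J)|^2\Big)^{1/2},
\qquad
\|x\|=\max_{0\le s\le n}2^{s-n}R_s(x).
$$

The array of normalized subpermanents is

$$
p(I,J)=\frac{\operatorname{per}A[I,J]}{|I|!},\qquad p(\emptyset,\emptyset)=1,
$$

where $A[I,J]$ is the submatrix with rows $I$ and columns $J$. Laplace expansion along a row $i\in I$, or along a column $j\in J$, reads

$$
p(I,J)=\operatorname*{avg}_{l\in J}a_{il}\,p(I-i,J-l)
=\operatorname*{avg}_{k\in I}a_{kj}\,p(I-k,J-j). \tag{1}
$$

### The map $T$

Each cofactor of a row equals the mean of that row's cofactors plus its mean difference from them. We rewrite these two terms using (1).

Let $x$ be an array and let $0\le s<n$. Fix a pair $(I,J)$ of size $s+1$ and a row $i\in I$. For $j,l\in J$, put $d_{jj}=0$ and

$$
\begin{aligned}
u&=x(I,J)-\operatorname*{avg}_{l\in J}\,(a_{il}-1)\,x(I-i,J-l),\\
d_{jl}&=\operatorname*{avg}_{k\in I-i}\,(a_{kl}-a_{kj})\,x(I-i-k,\,J-j-l)\qquad(j\ne l),\\
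y_j&=u+\operatorname*{avg}_{l\in J}d_{jl}.
\end{aligned}
$$

Suppose that $x=p$, and write $p_j=p(I-i,J-j)$. Expanding $p(I,J)$ along row $i$ gives $u=\operatorname{avg}_l p_l$. Expanding $p_j$ along column $l$, and $p_l$ along column $j$, gives $d_{jl}=p_j-p_l$. Hence $y_j=p(I-i,J-j)$.

For a general $x$, choose uniformly at random a pair $(I,J)$ of size $s+1$, a row $i\in I$ and a column $j\in J$. On pairs of size $s$, define

$$
(Tx)(I',J')=\mathbb E\big[\,y_j\ \big|\ I-i=I',\ J-j=J'\,\big].
$$

This is just an average over the $(n-s)^2$ choices of $i\notin I'$ and $j\notin J'$. Let $T$ leave the top entry unchanged. Then $T$ is linear, and we have shown that

$$
Tp=p. \tag{2}
$$

**Lemma 2.** *For every array $x$ and every $s<n$, we have $2^{s-n}R_s(Tx)\le0.9\,\|x\|$.*

*Proof.* First fix $I,J,i$, and let $v_j=\operatorname{avg}_l d_{jl}$. Since $d_{lj}=-d_{jl}$, the $v_j$ have mean zero, and expanding the square gives

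$$
0\le\operatorname*{avg}_{j,l}|d_{jl}-v_j+v_l|^2
=\operatorname*{avg}_{j,l}|d_{jl}|^2-2\operatorname*{avg}_j|v_j|^2. \tag{3}
$$

Therefore

$$
\operatorname*{avg}_j|y_j|^2=|u|^2+\operatorname*{avg}_j|v_j|^2
\le|u|^2+\tfrac12\operatorname*{avg}_{j,l}|d_{jl}|^2 .
$$

Now average over $I,J,i$ as well. By symmetry, each pair at which $x$ is evaluated in $u$ or $d_{jl}$ is uniformly distributed among the pairs of its size. Put $N=2^{n-s}\|x\|$. The root mean square of $x$ on sizes $s+1$, $s$, $s-1$ is at most $N/2$, $N$, $2N$ respectively. Also $|a_{il}-1|\le\frac15$ and $|a_{kl}-a_{kj}|\le\frac25$. The triangle inequality and $|\mathbb EX|^2\le\mathbb E|X|^2$ give

$$
\big(\mathbb E|u|^2\big)^{1/2}\le\frac N2+\frac N5=0.7N,
\qquad
\big(\mathbb E|d_{jl}|^2\big)^{1/2}\le\frac25\cdot2N=0.8N.
$$

(For $s=0$ the second bound is trivial, since $d=0$.) Finally, $(I-i,J-j)$ is a uniform pair of size $s$ and $Tx$ is a conditional average of $y_j$, so

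$$
R_s(Tx)^2\le\mathbb E|y_j|^2\le(0.49+0.32)N^2=(0.9N)^2.\qquad\blacksquare
$$

## 3. Proof of Theorem 1

**(a)** Since $p(\emptyset,\emptyset)=1$, we have $\|p\|\ge2^{-n}>0$. By (2) and Lemma 2, the maximum defining $\|p\|$ is not attained at any $s<n$. It is therefore attained at $s=n$, and

$$
|\operatorname{per}A|/n!=\|p\|\ge2^{-n}.
$$

**(b)** Let $q$ be $p$ divided by its top entry, so that $Tq=q$ and $\|q\|=1$. Let $x_0$ be the array with top entry $1$ and all other entries $0$. Then $q-x_0$ has top entry $0$ and norm at most $1$. The map $T$ preserves the arrays with top entry $0$, and by Lemma 2 it contracts them by the factor $0.9$. Hence

$$
\|q-T^mx_0\|=\|T^m(q-x_0)\|\le0.9^m. \tag{4}
$$

It remains to read off the permanent. Let $A_j$ be $A$ without its first row and $j$-th column. The corresponding entry of $q$ is

$$
q_j=n\operatorname{per}A_j/\operatorname{per}A.
$$

Let $\tilde q_j$ be the same entry of $T^mx_0$, where $\eta=\varepsilon/(6n)$ and $m=\lceil10\ln(2n/\eta)\rceil$. There are $n^2$ pairs of size $n-1$, so (4) gives

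$$
|\tilde q_j-q_j|\le2n\cdot0.9^m\le\eta .
$$

By (1), $\operatorname{avg}_j a_{1j}q_j=1$, so some $|q_j|$ is at least $5/6$. Select $j$ with $|\tilde q_j|$ largest. Then $|q_j|\ge5/6-2\eta\ge1/2$, and so $|\tilde q_j/q_j-1|\le2\eta$.

Repeat with $A_j$ in place of $A$, keeping the same $\eta$ and $m$, until the matrix is empty. The product of the $n$ selected numbers $q_j$ telescopes to $n!/\operatorname{per}A$. Output $\alpha=n!/\prod\tilde q_j$, the product being over the $n$ selected approximations. Then

$$
\Big|\frac{\operatorname{per}A}{\alpha}-1\Big|
=\Big|\prod\frac{\tilde q_j}{q_j}-1\Big|
\le(1+2\eta)^n-1\le e^{\varepsilon/3}-1<\varepsilon .
$$

*Running time.* An entry of $Tx$ of size $s$ uses only entries of $x$ of sizes $s-1$, $s$ and $s+1$, and costs $O(n^4)$ operations. So $x_0,Tx_0,\dots,T^mx_0$ vanish on all pairs of size less than $n-m$. We compute and store only the remaining entries, of which there are at most $(n+1)^{2m}$. For $n\ge2$, the total cost is $n^{O(m)}=n^{O(\ln n-\ln\varepsilon)}$.

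For rational input with common denominator $D$, the coefficients of $D(n!)^4T$ are Gaussian integers of polynomial bit length. So all numbers computed have bit length polynomial in $m$ and the input length. $\blacksquare$

## 4. Hafnians and multidimensional permanents

The same estimate gives the extensions in Section 4 of [1]. They are not needed for Theorem 1.

The hafnian $\operatorname{haf}A$ of a symmetric $2n\times2n$ matrix is the sum of $\prod_{\{i,j\}\in M}a_{ij}$ over the perfect matchings $M$ of $[2n]$. The permanent of a $\nu$-dimensional $n\times\dots\times n$ tensor is

$$
\operatorname{PER}A=\sum_{\sigma_1,\dots,\sigma_{\nu-1}\in S_n}\ \prod_{i=1}^n a_{i\,\sigma_1(i)\dots\sigma_{\nu-1}(i)}.
$$

**Theorem 3.**

*(a) If $A$ is a symmetric $2n\times2n$ complex matrix with entries within $1/5$ of $1$, then $|\operatorname{haf}A|\ge(2n-1)!!/2^n$.*

*(b) If $\nu\ge2$ and $A$ is a $\nu$-dimensional complex tensor with entries within $1/(5\sqrt{\nu-1})$ of $1$, then $|\operatorname{PER}A|\ge(n!)^{\nu-1}/2^n$.*

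*Both quantities can be approximated deterministically to relative error $\varepsilon$ in time $n^{O(\ln n-\ln\varepsilon)}$. In (b), the implied constant depends on $\nu$.*

For $\nu=3$ and $\nu=4$, the radius in (b) exceeds $0.141$ and $0.115$, against $0.125$ and $0.093$ in [1]. The radius in [2] has the form $\sin(\theta/2)\cos((\nu-1)\theta/2)$ with $0<(\nu-1)\theta<2\pi/3$. This is less than $0.562/(\nu-1)$, so (b) improves on it for every $\nu\ge9$. A square-root dependence of this kind is known for partition functions on product spaces [9].

*Proof of (a).* Index arrays by the even subsets $S\subseteq[2n]$, giving $S$ size $s$ when $|S|=2s$. Put $p(S)=\operatorname{haf}A[S,S]/(2s-1)!!$ and $p(\emptyset)=1$. For every $i\in S$,

$$
p(S)=\operatorname*{avg}_{l\in S-i}a_{il}\,p(S-i-l).
$$

For $S$ of size $s+1$, $i\in S$ and distinct $j,l\in S-i$, put

$$
\begin{aligned}
u&=x(S)-\operatorname*{avg}_{l\in S-i}(a_{il}-1)\,x(S-i-l),\\
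d_{jl}&=\operatorname*{avg}_{k\in S-i-j-l}(a_{kl}-a_{kj})\,x(S-i-j-k-l).
\end{aligned}
$$

Define $d_{jj}$ and $y_j$ as before. Let $(Tx)(S')=\mathbb E[y_j\mid S-i-j=S']$, with the top entry unchanged. For $x=p$ we again have $y_j=p(S-i-j)$, so $Tp=p$. The matrix $d$ is antisymmetric, the coefficient bounds are unchanged, and each set at which $x$ is evaluated is uniform among those of its size. So the proofs of Lemma 2 and Theorem 1(a) apply word for word.

*Proof of (b).* Put $r=\nu-1$ and $\delta=1/(5\sqrt r)$, and write the entries as $a_{ij}$ with $j\in[n]^r$. A pair of size $s$ now consists of a set $I$ and a box $J=J_1\times\dots\times J_r$, where $I$ and all $J_c$ have $s$ elements. Write $J-j=\prod_c(J_c-j_c)$, and put $p(I,J)=\operatorname{PER}A[I,J]/(s!)^r$, with value $1$ at size $0$. Laplace expansion says that $p(I,J)$ is the average of $a_{kh}\,p(I-k,J-h)$ over the cells $(k,h)\in I\times J$ with any one coordinate fixed.

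Fix $(I,J)$ of size $s+1$ and $i\in I$. Define $u$ as in Section 2, and let $d_{jj}=0$. If $j,l\in J$ differ in exactly one coordinate $c$, put

$$
d_{jl}=\operatorname*{avg}_{k,h}\,(a_{kh}-a_{kh'})\,x(I-i-k,\,J-j-h).
$$

Here $k$ ranges over $I-i$, $h$ ranges over the points of $J-j$ with $h_c=l_c$, and $h'$ is $h$ with its $c$-th coordinate changed to $j_c$. Since $J-j-h=J-l-h'$, we have $d_{lj}=-d_{jl}$. For $x=p$, Laplace expansion gives $d_{jl}=p(I-i,J-j)-p(I-i,J-l)$.

For arbitrary $j,l\in J$, we pass from $j$ to $l$ one coordinate at a time, as in the usual proof of the Efron–Stein inequality [10]. Let $z^c=(l_1,\dots,l_c,j_{c+1},\dots,j_r)$, and put

$$
v_c(j)=\operatorname*{avg}_{l\in J}d_{z^{c-1},\,z^c},
\qquad
y_j=u+\sum_{c=1}^r v_c(j).
$$

Define $T$ from $y_j$ as in Section 2. For $x=p$ the sum telescopes and $y_j=p(I-i,J-j)$, so $Tp=p$.

The function $v_c$ depends only on $j_c,\dots,j_r$, and by antisymmetry it has mean zero in $j_c$. So the constant $u$ and the functions $v_1,\dots,v_r$ are pairwise orthogonal on $J$. Fix $j_{c+1},\dots,j_r$ and apply (3) to the antisymmetric matrix $\operatorname{avg}_{l_1,\dots,l_{c-1}}d_{z^{c-1},z^c}$, indexed by $(j_c,l_c)$. Averaging over all remaining choices, with $N$ as in Lemma 2, gives

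$$
\mathbb E|v_c|^2\le\tfrac12\,\mathbb E|d_{z^{c-1},z^c}|^2\le\tfrac12(2\delta\cdot2N)^2=8\delta^2N^2 .
$$

Therefore

$$
R_s(Tx)^2\le\big((\tfrac12+\delta)^2+8r\delta^2\big)N^2\le0.81N^2 .
$$

This is the conclusion of Lemma 2, and the lower bound follows as in Theorem 1(a).

*The algorithms.* In both cases (4) holds. The number of entries of size $n-1$ is $K=\binom{2n}2$ for hafnians and $K=n^\nu$ for tensors. With $\eta=\varepsilon/(6n)$ and $m=\lceil10\ln(2\sqrt K/\eta)\rceil$, each of these entries of $q$ is computed to within $\eta$. Selection and telescoping proceed as in Section 3, with $n!$ replaced by $(2n-1)!!$ or $(n!)^r$. For fixed $\nu$, only $n^{O(m)}$ entries have size at least $n-m$, and each costs polynomial time per iteration. $\blacksquare$
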